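# One-sided weighted variation inequalities in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Torrea and Xu proved that Sawyer's one-sided classes $A_p^+$ characterize the weighted $q$-variation inequalities for one-sided averages on the line. They left the higher-dimensional case open. We prove that for $w\in A_p^+(\mathbb R^d)$ the variation inequality and the endpoint jump inequality hold on $L^r(w)$ for every $r>p$. The exponent $r=p$ cannot be included when $d\ge2$, even for the maximal function. In the plane, the $q$-variation is of weak type $(p,p)$ for all $A_p^+$ weights exactly when $q>p$. In particular, it is of weak type $(1,1)$ if and only if $w\in A_1^+$.

## 1. Introduction

For $f\in L^1_{\rm loc}(\mathbb R^d)$ put
$$A_tf(x)=t^{-d}\int_{x+(0,t)^d}f,\qquad M^+f=\sup_{t>0}A_t|f|,\qquad M_s^+f=(M^+|f|^s)^{1/s}.$$
For a family $a=(a_t)$, let $V_q(a)=\sup_{t_0<\dots<t_N}(\sum_i|a_{t_i}-a_{t_{i-1}}|^q)^{1/q}$. Let $N_\lambda(a)$ be the supremum of all $N$ for which there are $s_1<t_1\le s_2<\dots\le s_N<t_N$ with $|a_{t_i}-a_{s_i}|>\lambda$. Put $J_\lambda=\lambda N_\lambda^{1/2}$, and write
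$$\mathcal V_qf(x)=V_q(A_tf(x):t>0),\qquad \mathcal J_\lambda f(x)=J_\lambda(A_tf(x):t>0).$$

A weight is a locally integrable, a.e. positive function. For $1\le p<\infty$, the class $A_p^+(\mathbb R^d)$ is defined by
$$[w]_p=\sup_{z\in\mathbb R^d,\,h>0}h^{-dp}\,w(z-[0,h]^d)\,\|w^{-1}\|_{L^{1/(p-1)}(z+[0,h]^d)}<\infty .$$
For $p=1$ this is equivalent to saying that the averages of $w$ over $x-[0,h]^d$ are at most $Cw(x)$ a.e. Every weight that increases in each variable belongs to $A_1^+$, so these weights need not be doubling.

If $f\ge0$ has compact support, then $A_tf\to0$ as $t\to\infty$, so $M^+f\le\mathcal V_qf$. Hence $A_p^+$ is necessary for the weak type $(p,p)$ of $\mathcal V_q$, as it is for that of $M^+$.

### Previous results

Let $2<q<\infty$. For $d=1$, Ma, Torrea and Xu [MTX1] strengthened Sawyer's maximal theorem [S] as follows, on both $\mathbb Z$ and $\mathbb R$.

1. For $1<p<\infty$, $\mathcal V_q$ is bounded on $L^p(w)$ if and only if $w\in A_p^+$.
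2. $\mathcal V_q$ maps $L^1(w)$ to $L^{1,\infty}(w)$ if and only if $w\in A_1^+$.

They wrote that they did not know how to extend this theorem to higher dimensions. The higher-dimensional weighted variation and jump inequalities in [HLP, KZ, MTX2] require two-sided Muckenhoupt weights. The recent sharp one-sided bounds in [Le, WX] concern singular integrals on the line.

For $d\ge2$, the following is known about the maximal function.

- Dyadic versions, and versions with a gap between the point and the averaging set, are treated in [O, Be, KS].
- Forzani, Martín-Reyes and Ombrosi [FMO] proved that $A_p^+(\mathbb R^2)$ characterizes the weak type $(p,p)$ of $M^+$. Whether it implies the strong type is the problem studied in [LO]. To my knowledge it has remained open.
- Wang [W] showed that the *two-weight* weak type characterization fails for $d\ge3$ and $p>1$.
- Wang also reports an unpublished result of Ombrosi and Nazarov: $A_1^+(\mathbb R^3)$ does not imply the weak type $(1,1)$ of $M^+$.

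I know of no earlier variation inequality for the classes $A_p^+(\mathbb R^d)$ with $d\ge2$.

### New results

Implicit constants depend only on $d$, the exponents and $[w]_p$.

**Theorem 1.** *Let $d\ge1$, $1\le p<\infty$, $w\in A_p^+(\mathbb R^d)$ and $2<q<\infty$. For $0<r<\infty$ and $1<s<\infty$,*
$$\|\mathcal V_qf\|_{L^r(w)}+\sup_{\lambda>0}\|\mathcal J_\lambda f\|_{L^r(w)}\lesssim\|M_s^+f\|_{L^r(w)}.$$
*If $r>p$, the left side is $\lesssim\|f\|_{L^r(w)}$.*

Thus, in every dimension, $\mathcal V_q$ is bounded on $L^r(w)$ for all $r>p$ if and only if $w\in A_r^+$ for all $r>p$.

**Theorem 2.** *Let $1\le p<\infty$, $\max(2,p)<q<\infty$ and $w\in A_p^+(\mathbb R^2)$. Then*
$$\int_{\{M^+f\le1\}}(\mathcal V_qf)^q\,w\lesssim\int|f|^pw.$$
*Consequently, for such $p$ and $q$, the operator $\mathcal V_q$ maps $L^p(\mathbb R^2,w)$ to $L^{p,\infty}(\mathbb R^2,w)$ if and only if $w\in A_p^+$.*

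*If $p<2$, the inequality also holds with $(\mathcal J_\lambda f)^2$ in place of $(\mathcal V_qf)^q$, and $\mathcal J_\lambda$ is of weak type $(p,p)$, uniformly in $\lambda$.*

**Theorem 3.** *Let $1<p<\infty$.*

- *(a) For $d\ge2$, the weight $w(x)=(1+|x_1|)^{dp-1}e^{x_2+\dots+x_d}$ belongs to $A_p^+$, but $M^+$ is unbounded on $L^p(w)$.*
- *(b) For $d\ge2$ and $2<q\le p$, there is $w\in A_p^+$ for which $\mathcal V_q$ is not of weak type $(p,p)$.*
- *(c) For $d\ge4$, there is $w\in A_p^+$ for which $M^+$ is not of weak type $(p,p)$.*

The table records whether each estimate for $\mathcal V_q$, $2<q<\infty$, holds for every $w\in A_p^+(\mathbb R^d)$. Bold entries are new.

| Estimate | $d=1$ | $d=2$ | $d=3$ | $d\ge4$ |
|---|---|---|---|---|
| strong $(r,r)$, $r>p$ | yes | **yes** | **yes** | **yes** |
| strong $(p,p)$, $p>1$ | yes | **no** | **no** | **no** |
| weak $(p,p)$, $p=1$ | yes | **yes** | no | no |
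| weak $(p,p)$, $1<p<q$ | yes | **yes** | not decided here | **no** |
| weak $(p,p)$, $p\ge q$ | yes | **no** | **no** | **no** |

So statement 1 of Ma, Torrea and Xu holds exactly for $d=1$, and statement 2 holds exactly for $d\le2$. The negative entries for $p=1$ are due to Ombrosi and Nazarov. Since their work is unpublished, §5 includes a proof.

Theorems 1 and 2 contain the theorem of [MTX1]. Statement 1 follows from the openness of $A_p^+(\mathbb R)$ in $p$ [S], and statement 2 follows by adding a dummy variable. The lattice versions are in §6.

## 2. Tools

We use two published results.

**(U)** ([JRW]; see also [JSW].) For $1<s<\infty$ and $q>2$, the operators $\mathcal V_q$ and $\mathcal J_\lambda$ are bounded on unweighted $L^s(\mathbb R^d)$, uniformly in $\lambda$. The version for lattice cubes gives this one when applied on the cosets of $\varepsilon\mathbb Z^d$ with $\varepsilon\to0$.

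**(FMO)** If $1\le p<\infty$ and $w\in A_p^+(\mathbb R^2)$, then $w(\{M^+f>\tau\})\lesssim\tau^{-p}\int|f|^pw$.

We also need some elementary facts. By Hölder's inequality, if $X\subset z-[0,h]^d$ and $Y\subset z+[0,h]^d$, then
$$w(X)\Big(h^{-d}\int_Y|f|\Big)^p\le[w]_p\int_Y|f|^pw.\tag{1}$$
In particular, $L^r(w)\subset L^1_{\rm loc}$ for $r\ge p$.

Both $V_q$ and $J_\lambda$ are lower semicontinuous under pointwise convergence, and $J_\lambda\le V_2$. If $c_m>0$ and $\sum c_m\le1$, every $\lambda$-jump of $\sum a^m$ is a $c_m\lambda$-jump of some $a^m$. Hence
$$J_\lambda\Big(\sum_ma^m\Big)\le\sum_mc_m^{-1}J_{c_m\lambda}(a^m).\tag{2}$$

The function $t\mapsto t^dA_tf(x)$ has total variation at most $(2\tau)^dA_{2\tau}|f|(x)$ on $(0,2\tau]$. Therefore
$$\sup_{\tau\le t\le2\tau}|A_tf|+V_1(A_tf:\tau\le t\le2\tau)\lesssim A_{2\tau}|f|.\tag{3}$$

Suppose the domain of $a$ is partitioned into intervals $I_k$, with $\sup_{I_k}|a|\le\alpha_k$ and $\sup_{I_k}|a|+V_1(a|_{I_k})\le\beta_k$. Then
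$$V_q(a)^q\lesssim\sum_k\alpha_k^{q-1}\beta_k\qquad(q\ge1).\tag{4}$$
Indeed, the increments inside $I_k$ contribute at most $(2\alpha_k)^{q-1}\beta_k$, and at most two other increments have an endpoint in $I_k$.

Dyadic cubes are half-open, and $\ell(P)$ denotes side length. For $e\in\{1,\dots,8\}^d$ put $P^e=P+\ell(P)e$, and let $P^+=P^{(1,\dots,1)}$. The next lemma adapts the usual proof that Carleson families are sparse [LN].

**Lemma 4.** *Let $\mathcal F$ be a finite family of dyadic cubes with $\sum_{P\in\mathcal F,\,P\subset Q}|P|\le2|Q|$ for every dyadic $Q$. Fix $e$. Let $f\ge0$ be locally integrable, with $\int_{P^e}f\ge\lambda|P|$ for all $P\in\mathcal F$. Then there are disjoint sets $Y_P\subset P^e$ with $\int_{Y_P}f=c\lambda|P|$, where $c=9^{-d}/2$.*

*Proof.* Choose the sets in order of increasing size of $P$. If $R$ precedes $P$ and $R^e$ meets $P^e$, then $R^e\subset P^e$. All such $R$, together with $P$, lie in a union of $9^d$ dyadic cubes of side $\ell(P)$. Thus $c\lambda(|P|+\sum|R|)\le\lambda|P|$, so enough mass remains in $P^e$ to choose $Y_P$. ∎

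For $m\in\mathbb N_0^d$ let $|m|=\sum m_i$ and $D_m=\operatorname{diag}(2^{-m_1},\dots,2^{-m_d})$. Then
$$A_t=\sum_mB_t^m,\qquad B_t^mf(x)=t^{-d}\int_{x+tD_m(1/2,1)^d}f.\tag{5}$$

**Lemma 5.** *If $w\in A_p^+(\mathbb R^d)$ and $r>p$, then $M^+$ is bounded on $L^r(w)$.*

*Proof.* Consider the following anisotropic versions of Ombrosi's dyadic operator [O]:
$$M_{m,e}f(x)=\sup_{P\text{ dyadic},\ x\in D_mP}\ |P|^{-1}\int_{D_mP^e}|f|.$$
Given $x$ and $t$, choose $P\ni D_m^{-1}x$ with $t/8<\ell(P)\le t/4$. The boxes $D_mP^e$ cover $x+tD_m(1/2,1)^d$. Hence $M^+f\le\sum_{m,e}M_{m,e}f$.

Let $\mathcal F$ be a finite disjoint family with $\int_{D_mP^e}|f|>\lambda|P|$ for $P\in\mathcal F$. After a change of variables, Lemma 4 gives disjoint sets $Y_P\subset D_mP^e$ with $\int_{Y_P}|f|=c\lambda|P|$. Apply (1) at the upper vertex of $D_mP$, with $h=8\ell(P)$. This gives
$$\lambda^pw(D_mP)\lesssim\int_{Y_P}|f|^pw.$$
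Summing over $P$ shows that $M_{m,e}$ is of weak type $(p,p)$, uniformly in $m$. Its $L^\infty$ norm is $2^{-|m|}$. By Marcinkiewicz interpolation, its $L^r(w)$ norm is $\lesssim2^{-|m|(1-p/r)}$, which is summable in $m$. ∎

The next lemma is a one-sided form of the good-$\lambda$ method of [CF]. It uses neither doubling nor a reverse Hölder inequality.

**Lemma 6.** *Let $w\in A_p^+(\mathbb R^d)$ and $0<r<\infty$. Let $F,H\ge0$ be measurable, with $F$ finite and $F\in L^r(w)$. Suppose that for every dyadic $P$ and every $\kappa>0$,*
$$\int_{P\cap\{H\le\kappa\}}\Big(F-\inf_{P^+}F\Big)_+\,dx\le C_0\kappa|P|.\tag{6}$$
*Then $\|F\|_{L^r(w)}\lesssim C_0\|H\|_{L^r(w)}$.*

*Proof.* We may take $C_0=1$. Put $K=2^{d+1}$, and fix $n\in\mathbb N$ and $\lambda>0$. Let $\Omega=\{F>\lambda\}$, and let $E$ be a bounded measurable subset of $\{F>2\lambda,\ H\le K^{-n}\lambda\}$. By (6),
$$|E\cap P|>K^{-n}|P|\quad\Longrightarrow\quad P^+\subset\Omega.$$

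For $1\le j\le n$, let $\mathcal F_j$ consist of the maximal dyadic cubes with $|E\cap P|>K^{-j}|P|$. Each $\mathcal F_j$ covers $E$ up to a null set, and the sets $\bigcup\mathcal F_j$ increase with $j$.

By maximality, $|E\cap P|\le\frac12K^{1-j}|P|$ for $P\in\mathcal F_j$. So the cubes of $\mathcal F_{j-1}$ cover at most half of $P$. It follows that no cube belongs to two of the families, and that their union $\mathcal F$ satisfies the packing condition of Lemma 4.

For any finite subfamily of $\mathcal F$, Lemma 4 with $f=1$ gives disjoint sets $Y_P\subset P^+\subset\Omega$ with $|Y_P|=c|P|$. By (1), $w(P)\lesssim w(Y_P)$. Hence
$$n\,w(E)\le\sum_{P\in\mathcal F}w(P)\le Cw(\Omega).$$
This proves
$$w(\{F>2\lambda\})\le\frac Cn\,w(\{F>\lambda\})+w(\{H>K^{-n}\lambda\}).$$
Integrate against $r\lambda^{r-1}d\lambda$ and choose $n>2^{r+1}C$. ∎

## 3. Proof of Theorem 1

### A local estimate

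Let $\Psi$ be $V_q$ or $J_\lambda$. We claim that for every cube $P$ of side $\ell$,
$$\int_{P\cap\{M_s^+f\le\kappa\}}\Psi(A_tf:t\le\ell)\,dx\lesssim\kappa|P|.\tag{7}$$

We first prove this with $B_t^0$ in place of $A_t$. By inclusion–exclusion, $B_t^0$ is a linear combination of $2^d$ operators obtained from $A_t$ by diagonal changes of variables. So (U) holds for $B_t^0$.

Let $G=P\cap\{M_s^+f\le\kappa\}$, and consider the open set
$$U=\bigcup_{x\in G,\ 0<t\le\ell}\big(x+t(1/2,1)^d\big).$$
Let $y\in x+t(1/2,1)^d$ with $x\in G$ and $t\le\ell$. The cube $C_y$ with centre $y$ and side $t/10$ satisfies $5C_y\subset x+(0,2t)^d\subset5P$. Therefore $\int_{5C_y}|f|^s\lesssim\kappa^s|C_y|$. The Vitali covering lemma gives $\int_U|f|^s\lesssim\kappa^s|P|$.

On $G$ we have $B_t^0f=B_t^0(f1_U)$ for $t\le\ell$. Hölder's inequality and (U) now yield
$$\int_G\Psi(B_t^0f:t\le\ell)\lesssim|P|^{1/s'}\|f1_U\|_s\lesssim\kappa|P|.$$

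For general $m$, put $\tilde f=2^{-|m|}f\circ D_m$. Since $D_m(0,t)^d\subset(0,t)^d$,
$$B_t^mf(D_mz)=B_t^0\tilde f(z),\qquad M_s^+\tilde f(z)\le2^{-|m|/s'}M_s^+f(D_mz).$$
The box $D_m^{-1}P$ is tiled by $2^{|m|}$ cubes of side $\ell$. Apply the case $m=0$ to $\tilde f$ on each of them and change variables back. This gives
$$\int_G\Psi(B_t^mf:t\le\ell)\lesssim2^{-|m|/s'}\kappa|P|.$$
For $V_q$, sum over $m$ using (5). For $J_\lambda$, use (2) with $c_m$ proportional to $2^{-|m|/(2s')}$. This proves (7).

### Large scales

As in [MTX1], large scales are controlled pointwise by $M_s^+f$. Let $P$ be dyadic of side $\ell$, and let $x\in P$ and $x'\in P^+$. Put $a_t=A_tf(x)-A_tf(x')$.

For $k\ge0$ and $2^k\ell\le t\le2^{k+1}\ell$, both averaging cubes lie in $x+(0,2^{k+2}\ell)^d$. Their symmetric difference has measure $\lesssim2^{-k}t^d$. By Hölder's inequality and (3), we can apply (4) with
$$\alpha_k\lesssim2^{-k/s'}M_s^+f(x),\qquad\beta_k\lesssim M^+f(x).$$
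Hence
$$V_2\big(A_tf(x)-A_tf(x'):t\ge\ell\big)\lesssim M_s^+f(x).\tag{8}$$

### Conclusion

If $\Psi=V_q$, let $\Phi=V_q$. If $\Psi=J_\lambda$, let
$$\Phi(a)=\sup_{t_0<\dots<t_N}\Big(\sum_i\chi(|a_{t_i}-a_{t_{i-1}}|)^2\Big)^{1/2},\qquad\chi(u)=\min\big((u-\lambda)_+,\lambda\big),$$
so that $\frac12J_{2\lambda}\le\Phi\le J_\lambda$. Since $\chi$ is 1-Lipschitz, in both cases
$$\Phi(a+b)\le\Phi(a)+V_2(b),\qquad\Phi(a)\le\Phi(a|_{t\le\ell})+\Phi(a|_{t>\ell})+2\sup|a|.$$

We may assume $M_s^+f\in L^r(w)$. Fix a finite set $T\subset(0,\infty)$ and put $F=\Phi(A_tf:t\in T)$. Then $F\le2(\#T)M^+f$, so $F\in L^r(w)$. By (8), for $x\in P$ and $x'\in P^+$,
$$F(x)\le F(x')+\Psi(A_tf(x):t\le\ell(P))+CM_s^+f(x).$$
Together with (7), this is (6) with $H=M_s^+f$. Lemma 6 gives $\|F\|_{L^r(w)}\lesssim\|M_s^+f\|_{L^r(w)}$, uniformly in $T$ and $\lambda$.

Let $T$ increase to the positive rationals. Since $A_tf(x)$ is continuous in $t$, the first assertion follows. For the second, choose $1<s<r/p$ and apply Lemma 5 on $L^{r/s}(w)$. ∎

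## 4. Proof of Theorem 2

In the jump case put $q=2$. In both cases, then, $q>p$ and $q\ge2$. We may assume $f\ge0$. Let $G=\{M^+f\le1\}$, which is a closed set.

We decompose $f$ according to the smallest scale at which each point is seen from $G$. For $j\in\mathbb Z$ put
$$U_j=G+\big((0,2^{j+1})^2\setminus(0,2^j)^2\big),\qquad f_j=f1_{U_j\setminus\bigcup_{i<j}U_i}.$$
Let $f_*$ be the restriction of $f$ to the set of points that lie in $U_j$ for arbitrarily negative $j$. These functions live on disjoint sets, and
$$A_tf(x)=A_tf_*(x)+\sum_{2^j\le t}A_tf_j(x)\qquad(x\in G).\tag{9}$$

Every point of $U_j$ lies in a square of side $2^{j+1}$ on which $f$ has mean at most 1. By Lebesgue differentiation, $f_*\le1$ a.e. Thus $\int f_*^qw\le\int f^pw$, and Theorem 1 with $r=q$ handles $f_*$.

### Step 1. A Carleson estimate

**Lemma 7.** *For every dyadic square $Q$, $\ \sum_{2^j\le\ell(Q)}\int_Qf_j\le128|Q|$.*

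*Proof.* Let $U_j'=G+\big([2^j,2^{j+1})\times(0,2^{j+1})\big)$. By symmetry between the coordinates and monotone convergence, it suffices to show, for each $j_0$, that $f$ has integral at most $64|Q|$ over
$$W=Q\cap\bigcup_{2^{j_0}\le2^j\le\ell(Q)}U_j'.$$

Call a dyadic square $P=[a,a+\ell)\times[b,b+\ell)\subset Q$ *active* if $\ell=2^j\ge2^{j_0}$ and $P$ meets $U_j'$. Put $P^\uparrow=P+(0,\ell)$.

If $x\in G$ witnesses that $y\in P\cap U_j'$, then
$$a-2\ell<x_1<a,\qquad b-2\ell<x_2<y_2<b+\ell.$$
The rectangle $[a,a+\ell)\times(x_2,b+2\ell)$ therefore contains $y$ and $P^\uparrow$, and lies in $x+(0,4\ell)^2$. So $f$ has integral at most $16\ell^2$ over it. As $x$ varies, these rectangles are nested. Hence
$$\int_{(P\cap U_j')\cup P^\uparrow}f\le16|P|.\tag{10}$$

Go through the active squares in order of decreasing size. Select $P$ unless $P\subset R^\uparrow$ for a previously selected $R$. The sets in (10), for the selected squares, cover $W$.

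Suppose $R$ is selected before $P$, and $P^\uparrow$ meets $R^\uparrow$. Then $P^\uparrow\subsetneq R^\uparrow$ while $P\not\subset R^\uparrow$. So $P^\uparrow$ touches the bottom side of $R^\uparrow$ and lies in its lower half.

It follows that the upper halves of the squares $P^\uparrow$, for selected $P$, are disjoint. They lie in $Q\cup Q^\uparrow$, so the selected squares have total area at most $4|Q|$. Now sum (10). ∎

By lower semicontinuity and Fatou's lemma, we may restrict the sum in (9) to $|j|\le n$, provided our bounds do not depend on $n$. From now on, set $f_j=0$ for $|j|>n$.

### Step 2. The good function

For a dyadic square $Q$ of side $2^j$ and lower left corner $z_Q$, let $a_Q=|Q|^{-1}\int_Qf_j$. By Lemma 7, $a_Q\le128$.

Fix a smooth $\phi\ge0$ of integral 1, supported in $(-2,-1)^2$. Fix a Lipschitz function $\psi$ with $1_{[-3,-1]^2}\le\psi\le1_{[-4,0]^2}$. Put $\phi_Q(x)=\phi((x-z_Q)/\ell(Q))$, and define $\psi_Q$ in the same way. Let
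$$g_j=\sum_{\ell(Q)=2^j}a_Q\phi_Q,\qquad g=\sum_jg_j,\qquad F=\sum_Qa_Q\psi_Q.$$
Then $g\lesssim F$. For fixed $j$ the functions $\phi_Q$ have disjoint supports, so (1) gives
$$\int g_j^pw\lesssim\int f_j^pw.\tag{11}$$

We claim that
$$\int F^qw\lesssim\int f^pw.\tag{12}$$
Let $H=\min(1,M^+f)$. Since $q>p$, (FMO) gives $\int H^qw\lesssim\int f^pw$. If $\psi_Q(x)\ne0$, then $Q\subset x+[0,5\ell(Q)]^2$. Therefore
$$|Q|^{-1}\int_Qf\le25M^+f(x),\qquad a_Q\lesssim H(x).\tag{13}$$
In particular, $F\lesssim nH\in L^q(w)$. By Lemma 6, it remains to verify (6).

Let $x\in P$ and $x'\in P^+$. The difference $\psi_Q(x)-\psi_Q(x')$ is $O(\ell(P)/\ell(Q))$. It can be positive only if $\psi_Q(x)\ne0$, which holds for boundedly many $Q$ of each size. By (13),
$$F(x)\le F(x')+CH(x)+\sum_{\ell(Q)\le\ell(P)}a_Q\psi_Q(x).$$

Let $\mathcal Q$ consist of the squares $Q$ with $\ell(Q)\le\ell(P)$ for which $\psi_Q$ is nonzero somewhere on $P\cap\{H\le\kappa\}$. The integral of the last sum over this set is $\lesssim\sum_{\mathcal Q}a_Q|Q|$. The members of $\mathcal Q$ lie in 36 dyadic squares of side $\ell(P)$.

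If $\kappa\ge1$, Lemma 7 gives $\sum_{\mathcal Q}a_Q|Q|\lesssim|P|\le\kappa|P|$.

If $\kappa<1$, then (13) shows that $f$ has mean at most $25\kappa$ on each $Q\in\mathcal Q$. Using $\sum f_j\le f$ and the maximal members of $\mathcal Q$, we get
$$\sum_{\mathcal Q}a_Q|Q|\le\int_{\bigcup\mathcal Q}f\lesssim\kappa|P|.$$
This verifies (6) and proves (12).

### Step 3. The variation estimate

Write
$$\sum_{2^j\le t}A_tf_j=A_tg-\sum_{2^j>t}A_tg_j+\sum_{m\ge0}E_t^m,\tag{14}$$
where
$$E_t^m=A_t(f_{k-m}-g_{k-m})\qquad\text{for }2^k\le t<2^{k+1}.$$

The first term of (14) is handled by (12) and Theorem 1 with $r=q$.

For the second term, the function $t\mapsto A_t\phi_Q(x)$ is bounded and has derivative $O(1/\ell(Q))$. For $t<\ell(Q)$ it vanishes unless $\psi_Q(x)=1$. Hence
$$V_1\Big(\sum_{2^j>t}A_tg_j(x):t>0\Big)\lesssim F(x),$$
and (12) applies again.

For the third term, fix $m$. Put $j=k-m$ and $u_k=A_{2^{k+1}}(f_j+g_j)$. Since $a_Q\le128$, we have $u_k\le C$. By (FMO) and (11),
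$$w(\{u_k>\tau\})\lesssim\tau^{-p}\int f_j^pw.$$

The function $f_j-g_j$ is the sum of the functions $f_j1_Q-a_Q\phi_Q$ with $\ell(Q)=2^j$. Each of them has integral zero, has $L^1$ norm $\lesssim4^j$, and is supported in $z_Q+2^j[-2,1]^2$. For $2^k\le t<2^{k+1}$, only $O(2^m)$ of these squares meet the boundary of $x+(0,t)^2$. Thus $|E_t^m(x)|\lesssim2^{-m}$.

By (3) and (4),
$$V_q(E^m)^q\lesssim\sum_k\min(2^{-m},u_k)^{q-1}u_k.$$
Integrating and using $q>p\ge1$, we obtain
$$\int V_q(E^m)^qw\lesssim\int_0^C\min(2^{-m},\tau)^{q-1}\tau^{-p}\,d\tau\ \sum_j\int f_j^pw\lesssim(m+1)2^{-m(q-p)}\int f^pw.$$
The $q$-th roots of these bounds are summable in $m$.

This proves the integral inequality for $\mathcal V_q$. For jumps, combine the same four terms of (9) and (14) using (2) and $J_\lambda\le V_2$. The weak type bounds follow from (FMO), Chebyshev's inequality on $G$, and scaling. ∎

## 5. Counterexamples

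We write $x\le y$ for the coordinatewise order. For $p>1$ and $\delta>0$,
$$\int_{z-h}^ze^{u/\delta}\,du\,\Big(\int_z^{z+h}e^{-u/(\delta(p-1))}\,du\Big)^{p-1}\lesssim\min(h,\delta)^p.\tag{15}$$

### Proof of Theorem 3(a)

Let $v(u)=(1+|u|)^{dp-1}$. If $h\le1$ or $|z|\ge2h$, then $v$ is comparable to a constant on $[z-h,z+h]$. Otherwise $v([z-h,z])\lesssim h^{dp}$, while $v^{-1/(p-1)}\in L^1(\mathbb R)$. In all cases,
$$\int_{z-h}^zv\,\Big(\int_z^{z+h}v^{-1/(p-1)}\Big)^{p-1}\lesssim h^p\max(1,h)^{(d-1)p}.$$
Multiplying by $d-1$ copies of (15) with $\delta=1$ shows that $w\in A_p^+$.

Take $f=1_{(0,1)^d}$. On $(-\infty,-1)\times(-1,0)^{d-1}$ we have $M^+f(x)\ge(1+|x_1|)^{-d}$. Hence
$$\int(M^+f)^pw\gtrsim\int_1^\infty\frac{du}{1+u}=\infty.\qquad∎$$

By Lemma 5, this weight belongs to no $A_r^+$ with $r<p$. So the classes $A_p^+(\mathbb R^d)$ are not open in $p$ when $d\ge2$.

### Reductions for the weak type

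Let $\Psi$ be $\sup_t|\cdot|$ or $V_q$, and let $S$ be $M^+$ or $\mathcal V_q$ respectively. Let $(W_d)$ be the assertion that $S$ is of weak type $(p,p)$ for every $w\in A_p^+(\mathbb R^d)$.

The assertion $(W_{d+1})$ implies $(W_d)$. Indeed, $[w\otimes1]_p=[w]_p$, and $A_t(f\otimes1_{(0,2L)})(x,u)=A_tf(x)$ for $0<u,t<L$. Now let $L\to\infty$.

**Lemma 8.** *Assume $(W_d)$, with $1\le p<\infty$, and fix $\Lambda$. The weak type norm of $S$ is uniformly bounded over all weights with $[w]_p\le\Lambda$ for which $w$ and $1/w$ are locally bounded.*

*Proof.* Suppose not. Then there are such weights $w_n$, functions $f_n$, bounded sets $E_n$ and numbers $R_n$ with two properties:

- $w_n(E_n)>n\int|f_n|^pw_n$;
- $Sf_n>1$ on $E_n$, using only times $t\le R_n$.

After a translation and a dilation, assume that $E_n+[0,R_n]^d\subset K_n=[n,n+1)^d$. Replace $f_n$ by $f_n1_{K_n}$. Multiply the weights by constants so that $c_n\le w_n\le c_{n+1}$ on $K_n$, where $0<c_1\le c_2\le\cdots$.

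Define $w=w_n$ on $K_n$ for $n\ge1$. Elsewhere put $w(x)=c_{k(x)+1}$, where $k(x)=\max(0,\lfloor\min_ix_i\rfloor)$. If $x\le y$, then $w(x)\le w(y)$ unless $x$ and $y$ lie in the same $K_n$.

Given $z$, let $K$ be the cube $K_n$ containing $z$, or the empty set if there is none. Split each of the cubes $z\mp[0,h]^d$ into its parts inside and outside $K$. This produces four products in the definition of $[w]_p$. The product of the two inside parts is at most $\Lambda h^{dp}$. The other three are at most $h^{dp}$ by the monotonicity just noted, because $x\le z\le y$ with $x,y\in K_n$ forces $z\in K_n$.

So $w\in A_p^+$, and the functions $f_n$ contradict $(W_d)$. ∎

The next lemma turns a pair of measures on $\mathbb R^{d-1}$ into a single weight on $\mathbb R^d$.

**Lemma 9.** *Assume $(W_d)$, with $p>1$ and $n=d-1\ge1$. Let $\mu,\sigma$ be positive measures with finite supports $X,Y\subset\mathbb R^n$, where $x_i\ne y_i$ for all $x\in X$, $y\in Y$ and all $i$. Suppose that*
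$$\mu(z-[0,h]^n)\,\sigma(z+[0,h]^n)^{p-1}\le\Lambda h^{dp}\qquad\text{for all }z,h.\tag{16}$$
*For $\varphi\ge0$ on $Y$, put $a_t(x)=t^{-d}\int_{x+(0,t)^n}\varphi\,d\sigma$. Then*
$$\tau^p\mu(\{x:\Psi(a(x))>\tau\})\le C\int\varphi^p\,d\sigma\qquad(\tau>0),\tag{17}$$
*where $C$ depends only on $S,d,p,\Lambda$.*

*Proof.* Let $\rho_X=\min(1,\operatorname{dist}(\cdot,X))$, and define $\rho_Y$ in the same way. For $0<\delta<1$ put
$$v_\delta=b\,(\delta+\rho_X)^{-d}(\delta+\rho_Y)^{d(p-1)},\qquad\sigma_\delta=v_\delta^{-1/(p-1)},\qquad w_\delta(x',x_d)=v_\delta(x')e^{x_d/\delta}.$$
Here $b>0$ is continuous and equals 1 outside a compact set.

The kernels $\delta(\delta+|z|)^{-d}$ form a constant multiple of an approximate identity on $\mathbb R^n$. We can therefore prescribe $b$ on $X\cup Y$ so that, vaguely as $\delta\to0$,
$$\delta v_\delta\to\mu,\qquad\delta\sigma_\delta\to\sigma.$$
Outside any neighbourhood of $X\cup Y$, the functions $v_\delta$ and $\sigma_\delta$ are bounded uniformly in $\delta$.

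By (15), $[w_\delta]_p\lesssim\sup_{z,h}\Gamma_\delta(z,h)$, where
$$\Gamma_\delta(z,h)=h^{-dp}\min(h,\delta)^p\,v_\delta(z-[0,h]^n)\,\sigma_\delta(z+[0,h]^n)^{p-1}.$$

*Small cubes.* Choose $h_0>0$ small in terms of $b$ and the separation of $X\cup Y$. Let $R$ be a cube of side $2h\le2h_0$. On $R$, the function $v_\delta$ is comparable to a constant multiple of $1$, $u$ or $u^{1-p}$, where $u=(\delta+|\cdot-z_0|)^{-d}$ and $z_0\in X\cup Y$. The comparison constants depend only on $d$ and $p$.

If $h\le\delta$ or $\operatorname{dist}(z_0,R)\ge h$, then $u$ is comparable to a constant on $R$. Otherwise $\int_Ru\lesssim\delta^{-1}$ and $\inf_Ru\gtrsim h^{-d}$. In both cases,
$$|R|^{-1}\int_Ru\lesssim(1+h/\delta)\inf_Ru.$$
Hence $\Gamma_\delta\lesssim h^{-p}\min(h,\delta)^p(1+h/\delta)^p\le2^p$ for $h\le h_0$.

*Large cubes.* Take any sequences $\delta_k\to0$, $z_k$ and $h_k\ge h_0$. After passing to a subsequence, one of three cases occurs.

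- If $h_k\to\infty$, the masses of the two cubes under $\delta_kv_{\delta_k}$ and $\delta_k\sigma_{\delta_k}$ are $O(h_k^n)$. So $\Gamma_{\delta_k}(z_k,h_k)\to0$.
- If $h_k$ is bounded and $z_k\to\infty$, these masses tend to 0.
- If $(z_k,h_k)$ converges, vague convergence and (16) give $\limsup\Gamma_{\delta_k}(z_k,h_k)\le\Lambda$.

Thus $[w_\delta]_p\lesssim1+\Lambda$ for all small $\delta$. By Lemma 8, $S$ satisfies a uniform weak type bound for these weights.

*Test functions.* Extend $\varphi$ to a nonnegative continuous function with compact support, and put $f_\delta=(\varphi\sigma_\delta)\otimes1_{(0,\delta)}$. Then
$$\int f_\delta^pw_\delta\to(e-1)\int\varphi^p\,d\sigma.$$

Suppose $x\in X$ and $\Psi(a(x))>\tau$. This inequality is witnessed by finitely many times $t$. Since $a_t(x)$ is left continuous in $t$, we may choose them so that $Y$ misses the boundary of each cube $x+(0,t)^n$.

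For these times and a small fixed $\eta>0$, $A_tf_\delta$ tends to $a_t(x)$ uniformly on $B(x,\eta)\times(-\delta,0)$. So $Sf_\delta>\tau$ on this set when $\delta$ is small. Its $w_\delta$-measure tends to $(1-e^{-1})\mu(\{x\})$. Letting $\delta\to0$ in the weak type bound proves (17). ∎

### Proof of Theorem 3(b)

It suffices to take $d=2$. Fix $N$, and let $\pi_i=c4^{-pi}$ for $1\le i\le N$, with $\sum\pi_i=1$. Then $3<c\le4^p$. Choose $0<\theta\le2^{-N-2}$ so small that
$$\sum_i(\theta^{2p}/\pi_i)^{1/(p-1)}\le\tfrac12.$$

For each word $u=u_1\dots u_k$ in $\{1,\dots,N\}$ of length $0\le k\le L$, put
$$z_u=-\sum_{j=1}^k\theta^{j-1}2^{-u_j},\qquad\pi_u=\prod_j\pi_{u_j}.$$
If the word $v$ begins with $ui$, then
$$\theta^k2^{-i}\le z_u-z_v\le\tfrac54\theta^k2^{-i}.\tag{18}$$
In particular, the points $z_u$ are distinct.

Let $\mu$ give mass $\pi_u$ to $z_u$ for each word of length $L$. For words of length $k<L$, define $\sigma$ and $\varphi$ by
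$$\sigma(\{z_u\})^{p-1}=\theta^{2pk}/\pi_u,\qquad\varphi(z_u)\,\sigma(\{z_u\})=\theta^{2k}.$$
Then $\varphi(z_u)^p\sigma(\{z_u\})=\pi_u$, so $\int\varphi^pd\sigma=L$.

To check (16), let $I$ be an interval containing at least two of the points. Let $u$, of length $k$, be the longest common prefix of the words of all points in $I$. Let $i$ be the least digit following $u$ in one of these words.

By (18), $|I|\ge\frac38\theta^k2^{-i}$. Moreover,
$$\mu(I)\le\pi_u\sum_{j\ge i}\pi_j\lesssim\pi_u4^{-pi},\qquad\sigma(I)\le2\sigma(\{z_u\}),$$
where the second inequality follows from the choice of $\theta$. Thus
$$\mu(I)\sigma(I)^{p-1}\lesssim\theta^{2pk}4^{-pi}\lesssim|I|^{2p}.$$
So (16) holds with $\Lambda$ depending only on $p$.

Let $v$ be a word of length $L$. The function $t\mapsto a_t(z_v)$ has a jump discontinuity at $t=z_u-z_v$ for each proper prefix $u$ of $v$. If $u$ has length $k$, then (18) shows that this jump is at least $\frac124^{v_{k+1}}$. Since $q\le p$,
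$$V_q(a(z_v))^p\ge2^{-p}\sum_{k=1}^L4^{pv_k}.$$

Under $\mu$, the summands are independent and identically distributed, with mean $cN>3N$. For large $L$, their sum exceeds $NL$ with probability at least $1/2$. Then (17) would give $2^{-p-1}NL\le CL$, which is false for large $N$. ∎

### Proof of Theorem 3(c)

It suffices to take $d=4$. Like Wang's two-weight example [W], the construction uses points on an antidiagonal.

Let $\eta=16^{-N}$. Let $\sigma$ be counting measure on the points
$$y_i=(\eta i,-\eta i,0),\qquad1\le i\le16^N,$$
and let $\varphi=1$. For each $1\le k\le N$, partition $\{1,\dots,16^N\}$ into blocks $I=\{i_0,\dots,i_1\}$ of length $16^k$. Let $\mu$ give mass $16^k$ to each point
$$x_I=\big(\eta(i_0-\tfrac12),\,-\eta(i_1+\tfrac12),\,-2^k\big).$$
Then $x_I\le y_i$ if and only if $i\in I$.

Suppose both factors in (16) are nonzero. Every block counted by the first factor contains every index counted by the second, and satisfies $2^k\le2h$. So there is at most one such block for each $k$. The $\mu$-mass is therefore at most $2(2h)^4$, and the $\sigma$-mass is at most $(2h)^4$. This proves (16) with $\Lambda=2\cdot16^p$.

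On the other hand, $a_{2^{k+1}}(x_I)=1/16$ for every block $I$ of length $16^k$. The total mass of $\mu$ is $N16^N$, while $\int\varphi^pd\sigma=16^N$. This contradicts (17) for large $N$. ∎

### The case $p=1$, $d\ge3$ (Ombrosi and Nazarov)

On $\mathbb R^3$ put $\rho=-x_1-x_2$ and $\xi=-x_3$. For $0<\varepsilon<1$ let
$$w_\varepsilon=1+\max(\xi,\varepsilon)^{-4}\,1_{\{\rho<\xi_+^3\}}.$$

If $\rho<\xi_+^3$ at $x$, then $w_\varepsilon(x')\le w_\varepsilon(x)$ for all $x'\le x$. Otherwise, consider the slice of $x-[0,t]^3$ on which $-x_3'=u$. Within that slice, the indicator is supported in a right triangle with legs at most $u_+^3-\xi_+^3\le3u_+^2t$. So the mean of $w_\varepsilon$ over $x-[0,t]^3$ is at most $1+\frac92$. Hence $\sup_\varepsilon[w_\varepsilon]_1<\infty$.

Let $\eta=\varepsilon^3/4$ and
$$f=\eta^{-2}1_{\{|x_1|<2,\ 0<\rho<\eta,\ -\eta<\xi<0\}}.$$
Then $\int fw_\varepsilon=4$.

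Consider the points $x$ with $|x_1|<1$, $\varepsilon<\xi<1$ and $\xi^3/2<\rho<\xi^3$. For such $x$, the cube $x+(0,2\xi)^3$ contains every $y$ with $f(y)>0$ and $0<y_1-x_1<\xi^3/4$. Hence $M^+f(x)\ge1/32$. These points have $w_\varepsilon$-measure at least $\log(1/\varepsilon)$. By Lemma 8, $(W_3)$ fails for $M^+$ and $p=1$. ∎

## 6. The lattice version

On $\mathbb Z^d$, use the averages over $n+\{0,\dots,N-1\}^d$, and define $A_p^+$ with the cubes $n\mp\{0,\dots,N-1\}^d$. The $L^r(w)$ bounds for $r>p$ in Theorem 1, and the weak type bounds in Theorem 2, remain valid.

To see this, extend $f$ and $w$ to be constant on the cells $n+[0,1)^d$. The extended weight belongs to $A_p^+(\mathbb R^d)$. For $h\ge1$, cover the cubes by cells. For $h<1$, the discrete condition with $N=2$ gives $w(x)\lesssim w(y)$ for $x\in z-[0,h]^d$ and $y\in z+[0,h]^d$.

For an integer $N$, the function $u\mapsto A_Nf(n+u)$ is affine in each variable on $[0,1]^d$, and at $u=0$ it equals the discrete average. Fix $u\in[0,\frac12)^d$. The discrete average is then a linear combination of the values $A_Nf(n+u+\epsilon/2)$, $\epsilon\in\{0,1\}^d$. The coefficients have modulus at most $2^d$ and do not depend on $N$.

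Hence the discrete variation at $n$ is at most $4^d\mathcal V_qf$ on a subset of the cell of measure at least $2^{-d}$. Jumps are treated in the same way using (2). The stated bounds follow.
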